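\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{PS}{Theorem (Pesin, Sataev)}

\begin{document}

\title{Global chaos in a bouncing ball model with piecewise linear motion of the table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an inelastic ball on a table which rises at constant velocity during a fraction $h$ of each period and falls at constant velocity during the rest. For every coefficient of restitution $0<R<1$ we prove that the exact model is chaotic on an open set of parameters. Every motion then enters a region in which all orbits have a positive Lyapunov exponent and almost all are described by finitely many Sinai--Ruelle--Bowen measures. Chaos is born from homoclinic corner events at explicit amplitudes, and the exponent grows linearly with the detuning. In an explicit region of the $(R,h)$ plane, which includes the symmetric table with $R<1/2$, all large amplitudes outside a discrete set are chaotic.
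\end{abstract}

\section{Introduction}

A ball bouncing on a vibrating table is a basic example of a vibro-impacting system. If the table moves up and down with two constant velocities, impact times solve quadratic equations and the Poincar\'e map is explicit. In exchange, the map is discontinuous at corner events, when the ball meets the table at a turning point.

Okni\'nski and Radziszewski studied periodic motions of this model in \cite{OR09} and proposed a route to chaos in \cite{OR10}: a stable cycle reaches a corner, and the orbit leaving the corner returns to the cycle. The return and the subsequent chaos were observed numerically for one pair $(R,h)$. Corner bifurcations can also lead to period adding \cite{BP}. Langer and Miller \cite[Section II\,B]{LM} later explored the symmetric table. They reported that, with constant restitution, chaotic motions eventually stick to the table and become periodic. The rigorous results known to us concern other models. They give horseshoes in the high-bounce approximation \cite{Holmes}, chaotic invariant sets for an elastic ball on a smooth table \cite{Maro}, and ergodicity for an elastic ball on certain piecewise smooth tables with nonzero acceleration \cite{Zhou}.

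In the present paper we prove that the model of \cite{OR10} has sustained chaos which attracts all motions and is robust in the sense of \cite{BYG}. We establish a homoclinic corner transition for every $R\in(0,1)$, and we show that the conclusion of \cite{LM} fails at large amplitudes. The proofs use no numerical computation. Our cone coordinates adapt those of Wojtkowski for falling balls \cite{Woj}. The passage from cones to invariant measures follows the scheme used for dissipative billiards by Del Magno, Lopes Dias, Duarte and Gaiv\~ao \cite{DLDG}, and rests on theorems of Pesin \cite{Pesin} and Sataev \cite{Sataev}.

Section 2 describes the map and Section 3 states the results. A criterion for chaos is derived in Section 4. It is applied to large amplitudes in Section 5 and to the homoclinic transition in Section 6. The last section discusses the scope of the results.

\section{Bouncing ball: from one rising flank to the next}

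In the units of \cite{OR10} the ball obeys $\ddot x=-2$. The table has height $\gamma Y(t)$, where $Y$ has period one and
\[
Y(t)=\frac th\quad(0\le t\le h),\qquad Y(t)=\frac{1-t}{1-h}\quad(h\le t\le1).
\]
An impact multiplies the velocity of the ball relative to the table by $-R$. Put
\[
\tau=1-h,\qquad a=\gamma/h,\qquad b=\gamma/\tau,\qquad \kappa=a+b=a/\tau .
\]
The table has velocity $a$ on the \emph{rising flanks} $[N,N+h]$ and $-b$ on the \emph{falling flanks} $[N-\tau,N]$, $N\in\mathbb Z$. A ball leaving a flank with relative speed $w$ returns to the line of that flank after time $w$.

At a corner either adjacent flank may be used, and our results hold for every such choice. If impacts accumulate, the ball sticks and rides the flank to its end. It is then released, at a peak, or struck by the rising flank, at a trough.

The energy $\dot x^2+4x\ge0$ is constant in flight and is not increased by a falling flank. A ball hitting a falling flank with relative speed $v$ rebounds with velocity $Rv-b$. It can avoid the next rising flank only if $Rv>b$, and then it has lost energy $(v+b)^2-(Rv-b)^2>4b^2$. Hence every motion meets infinitely many rising flanks.

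A \emph{step} runs from the last contact with one rising flank to the last contact with the next rising flank that the ball meets. Let $V\ge a$ be the velocity at its start; primes refer to its end. The ball first clears a peak, so it is descending at the first contact of the step. Its speed $U$ at that contact satisfies
\begin{equation}\label{UV}
|U-V|\le 4\gamma/V\le4 .
\end{equation}
Define
\begin{gather*}
\nu=\frac{1+R}{1-R}\,a,\qquad v_*=\nu-b,\qquad \rho=\frac4{1-R},\\
v_+=v_*+2\rho,\qquad v_-=(1-R)v_*-R^2v_+-2\rho,\qquad V_\pm=b+v_\pm\mp\rho .
\end{gather*}

\begin{lemma}\label{absorb}
Every motion eventually has $V<V_+$. Suppose also that
\begin{equation}\label{basic}
v_*>0,\qquad Ra>2,\qquad Rv_+<b .
\end{equation}
Then every motion eventually has $V_-<V<V_+$, and $V\in[V_-,V_+]$ implies $V'\in(V_-,V_+)$. Such a step ends with exactly one impact on a rising flank. The only falling flank it can touch is the one just before that flank, and then the first relative speed there lies in $[v_-,v_+]$.
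\end{lemma}

\begin{proof}
By the energy bound the ball reaches a rising flank with speed at most $V+4$. Further impacts on that flank only reduce the rebound. Thus $V'\le R(V+4)+(1+R)a$, that is,
\[
V'-V_+\le R(V-V_+)-4(1-R).
\]
Now assume \eqref{basic} and $V\le V_+$. If the first contact is on a falling flank, then $v\le v_+$ by \eqref{UV}. The ball keeps descending with speed at least $b-Rv_+>0$, so it meets the adjacent rising flank. In every case, therefore, it is descending when it reaches a rising flank. It rebounds with relative speed at least $Ra>h$ and does not hit that flank again.

If a falling flank was touched, then $V'\ge R(b-Rv_+)+(1+R)a=V_-+\rho$. Otherwise $V'\ge R(V-4)+(1+R)a$, and $\nu-V_->\rho$ gives
\[
V'-V_-\ge R(V-V_-)+4(1-R).
\]
These inequalities and \eqref{UV} prove the lemma.
\end{proof}

The \emph{state} at the start of a step is $z=(T,u)$, where $T\in[0,h]$ is the phase and $u$ is the relative speed of approach, so that $V=a+Ru$. We write $F(z)=z'$. A step is \emph{single} if it contains just one impact, on the rising flank $[N,N+h]$. In the frame moving with velocity $a$ this flank lies $aN$ below the initial one. Hence
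\begin{equation}\label{single}
u'^2=R^2u^2+4aN,\qquad T'=T+\tfrac12(Ru+u')-N,\qquad 0<\frac{\partial u'}{\partial u}\le R .
\end{equation}
A step is \emph{double} if it contains one impact on a falling flank followed by one on the adjacent rising flank. This is the case whenever the first contact is on a falling flank and $\tau<Rv<b$, $Ra>2$. If that contact precedes the trough by time $t\le\tau$, then $u'^2=(\kappa-Rv)^2+4\kappa t$. Since $\kappa t\le a<\kappa-Rv$,
\begin{equation}\label{double}
\kappa-Rv\le u'\le\kappa-Rv+2 .
\end{equation}

\section{From regular motion to global chaos}

We call the triple $(R,h,\gamma)$ \emph{globally chaotic} if every motion enters, and never leaves, a finite union $K$ of closed rectangles of states with the following properties.
\begin{itemize}
\item[(a)] There is no sticking in $K$, and there are $C,\lambda>0$ such that $\|DF^k(z)\|\ge Ce^{\lambda k}$ for all $z\in K$ and $k\ge1$. Every periodic motion is a saddle. At corners the derivative is that of the chosen branch.
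\item[(b)] $F$ has finitely many ergodic Sinai--Ruelle--Bowen (SRB) measures on $K$, each Bernoulli up to a finite cycle. For Lebesgue almost every $z\in K$, time averages along the orbit of $z$ are given by one of them.
\end{itemize}

\begin{theorem}\label{large}
Let
\[
0<R<\frac{\sqrt5-1}2,\qquad R<h<\frac{1+R}2,
\]
and assume that $R>1/5$ or $h>(1-R^2)/2$. There is $\gamma_0$ such that for all $\gamma\ge\gamma_0$, apart from a set with no finite accumulation point, the triple $(R,h,\gamma)$ and all nearby triples are globally chaotic.

If instead $0<R<1$ and $h>(1+R)/2$, then for all large $\gamma$ the largest Lyapunov exponent of every motion, after a finite transient, is zero.
\end{theorem}

The first part covers the symmetric table, $h=1/2$, for every $0<R<1/2$. The next theorem has no restriction on $R$ and describes the transition itself.

\begin{theorem}\label{transition}
Let $0<R<1$ and choose $\sigma$ with
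\begin{equation}\label{sigma}
\frac{1-R}{2}<R\sigma<\frac{1-R}{1+R}.
\end{equation}
For a sufficiently large integer $n$ put
\[
a_{cr}=\frac{1-R}{1+R}\,n,\qquad h=\frac{n-\sigma}{a_{cr}+n-\sigma},\qquad \gamma_{cr}=h\,a_{cr}.
\]
\begin{itemize}
\item[(i)] At $\gamma=\gamma_{cr}$ there is a segment of fixed points, and every motion converges to one of them. Both ends of the segment are corner events. From each end a homoclinic orbit leads back to the interior of the segment.
\item[(ii)] There is $\varepsilon_0>0$ such that $(R,h,\gamma)$ and all nearby triples are globally chaotic whenever $0<|\gamma-\gamma_{cr}|<\varepsilon_0$.
\item[(iii)] As $\gamma\to\gamma_{cr}\pm0$, both the lower and the upper limit of $k^{-1}\log\|DF^k(z)\|$ equal
\[
(C_\pm+o(1))\,|\gamma-\gamma_{cr}|,
\]
uniformly in $z\in K$. The constants $C_\pm>0$ are given by \eqref{Cpm}.
\end{itemize}
\end{theorem}

\section{Mechanism of stretching and mixing}

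In the frame of a flank with velocity $s$, write a flight as
\begin{equation}\label{apex}
x(t)-st=\kappa E-(t-P)^2,
\end{equation}
and let $(p,f)=(\delta P,\delta E)$. For a state we use $s=a$, so that $P=T+Ru/2$ and $E=(Ru)^2/(4\kappa)$ are smooth coordinates.

An impact with relative speed $u$ multiplies the height $u^2/4$ of the apex above the flank by $R^2$, and it increases $P$ by $(1+R)u/2$. Passing from the rising frame to the falling frame replaces $f$ by $f+p$. The derivatives of these two operations are
\[
J(u)=\begin{pmatrix}1&(1+R)\kappa/u\\0&R^2\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
A single step has derivative $J(u')$. A double step has derivative $J(u')B^{-1}J(v)B=-A$, where
\begin{equation}\label{A}
A=\begin{pmatrix}(\alpha-1)(1+\beta)-\alpha R^2&(\alpha-1)\beta-\alpha R^2\\
R^2(1+\beta-R^2)&R^2(\beta-R^2)\end{pmatrix},
\end{equation}
with $\alpha=(1+R)\kappa/u'$ and $\beta=(1+R)\kappa/v$. We shall require
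\begin{equation}\label{cone}
\alpha>1,\qquad A_{12}>0,\qquad A_{11}>1 .
\end{equation}
These conditions imply $\beta>R^2$, so all entries of $A$ are positive.

\begin{proposition}\label{criterion}
Let $Ra>2$, and let $K$ be a finite union of closed rectangles of states with $Ru>h$. Assume the following.
\begin{itemize}
\item[(K1)] Every step from $K$ ends in the interior of $K$ relative to $[0,h]\times(0,\infty)$.
\item[(K2)] Whenever the first contact of a step from $K$ lies on a closed falling flank, $\tau<Rv<b$ and the resulting double step satisfies \eqref{cone}.
\item[(K3)] For some $L$, no orbit in $K$ makes $L$ consecutive single steps.
\end{itemize}
Then $K$ has properties (a) and (b).
\end{proposition}

The proof occupies the rest of this section. By (K2), every step is single or double, and its first contact is transversal to each flank containing it. The time $\vartheta(z)$ of that contact is therefore continuous and piecewise smooth. So $F$ has finitely many branches, one for each possible flank of first contact, and each is smooth on a neighbourhood of its compact domain. Let $S$ be the set of states whose first contact is a corner. On $\operatorname{int}K\setminus S$ the map is injective, because flights and impacts can be traced backwards uniquely.

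\paragraph{Stretching.}
Let $Q_+=\{p\ge0,\ f\ge0\}$, $Q_-=-Q_+$ and $Q=Q_+\cup Q_-$. Both $J$ and $-A$ preserve $Q$. On $Q$ a single step does not decrease $|p|$, and a double step multiplies $|p|$ by at least $\min A_{11}>1$. After one step $|p|$ is comparable with the norm. By (K3), vectors in $Q$ grow at a uniform exponential rate. Since $0<\det DF\le R^2$, this proves (a).

There is also a stable cone. The inverse of $J(u)$ sends the slope $r=-f/p>0$ to $r/(R^2+(1+R)\kappa r/u)$. The inverse of $A$ sends all such slopes into a compact subset of $(0,\infty)$. Thus $\{M^{-1}\le r\le M\}$ is invariant under $DF^{-1}$ for large $M$. The formula for the inverse of a $2\times2$ matrix shows that $DF^{-k}$ expands this cone by at least a constant times $|(DF^k)_{11}|$.

\paragraph{Cutting.}
An \emph{unstable curve} is a compact $C^2$ arc tangent to $Q$. By \eqref{apex}, the variation of the height of the ball at the time of first contact is
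\[
\delta x=(\kappa+v)p+\kappa f,\qquad v=U-b .
\]
Hence $\vartheta$ is monotone along unstable curves, with derivative bounded away from zero. By induction, the points of an unstable curve that follow a given finite sequence of branches form an arc.

The tangent to $S$ is $e=(\kappa,-\kappa-v)$. Its images under the two branches that meet at a corner are
\begin{align*}
J(\kappa+v)e&=-\bigl(R\kappa,\ R^2(\kappa+v)\bigr)\in Q_-,\\
-Ae&=\Bigl(R\kappa\Bigl[\frac{(1+R)(\kappa-Rv)}{u'}-1\Bigr],\ R^3(\kappa-Rv)\Bigr)\in Q_+ .
\end{align*}
The second inclusion follows from \eqref{double} and $R(\kappa-Rv)>Ra>2$. Consequently,
\begin{equation}\label{turn}
\text{each of the two branches sends $e$ and $Q_-$ into one quadrant.}
\end{equation}

\begin{lemma}\label{cuts}
For each $m\ge1$ there is $\delta_m>0$ such that $F^m$ cuts every unstable curve shorter than $\delta_m$ into at most $2m$ nondegenerate arcs.
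\end{lemma}

\begin{proof}
Fix $z\in K$ and a finite sequence of branches which $z$ can follow. Carry the tangent plane at $z$ along it. At each corner keep only the half-plane, $\delta x\ge0$ or $\delta x\le0$, belonging to the chosen branch. The result is a closed convex cone. If states following this sequence accumulate at $z$, the cone is nonzero, as one sees by taking limits of secant directions.

Call a nonzero cone \emph{narrow} if it lies in $Q_+$ or in $Q_-$. Call it \emph{wide} if it is a sector of angle at most $\pi$ with one edge in $Q_+$ and the other in $Q_-$. Every branch preserves both types. At a corner there are three cases.
\begin{itemize}
\item The whole plane splits into two half-planes, whose images are wide.
\item A narrow cone lies on one side of $\mathbb Re$ and has only one nonzero continuation.
\item A wide cone contains exactly one of $\pm e$ and splits along it. By \eqref{turn}, one part has a narrow image and the other a wide image.
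\end{itemize}
So there are never more than two wide cones, and after $m$ steps there are at most $2m$ nonzero cones. At most $2m$ sequences therefore occur in a punctured neighbourhood of $z$. Compactness of $K$ completes the proof.
\end{proof}

\paragraph{Invariant measures.}
We use the following form of the results of \cite{Pesin,Sataev}. The bounds \eqref{growth} imply Sataev's conditions H3 and H4, which are reproduced in \cite[Section 4.1]{DLDG}.

\begin{PS}
Let $\Omega\subset\mathbb R^2$ be bounded, open and connected, and let $S\subset\Omega$ be relatively closed. Let $F:\Omega\setminus S\to\Omega$ be a $C^2$ diffeomorphism onto its image, with the first two derivatives of $F^{\pm1}$ bounded. Suppose that $F$ has uniformly transverse unstable and stable cones, invariant and exponentially expanded under $DF$ and $DF^{-1}$ respectively. Let $S_\varepsilon$ be the $\varepsilon$-neighbourhood of $S\cup\partial\Omega$. Suppose there are $C$ and $\theta<1$ such that
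\begin{equation}\label{growth}
\operatorname{area}(F^{-k}S_\varepsilon)\le C\varepsilon,\qquad
|W\cap F^{-k}S_\varepsilon|\le\varepsilon\,(C|W|+C_W\theta^k)
\end{equation}
for all $k\ge1$, all small $\varepsilon$ and all unstable curves $W$, where $|\cdot|$ is length and $C_W$ depends only on $W$.

Then $F$ has finitely many ergodic SRB measures $\mu_i$, each Bernoulli up to a finite cycle. Every limit of Ces\`aro averages of the iterates of normalized area is a convex combination of them. Local stable and unstable manifolds exist $\mu_i$-almost everywhere, and the stable manifolds are absolutely continuous.
\end{PS}

Take $\Omega=\operatorname{int}K$. If it is disconnected, translate its components until they touch along boundary segments, and add these segments to $\Omega$ and to $S$. Only \eqref{growth} remains to be checked. We use the growth argument familiar from billiards \cite{CM}.

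Choose $m$ so that $F^m$ expands $Q$ by at least $8m$. Consider finite families of unstable curves carrying positive densities. Since $F^m$ expands them, contracts area and has bounded second derivatives, it preserves sufficiently large bounds on their curvature and on the Lipschitz constant of the logarithm of the density. Any unstable curve with its length measure satisfies these bounds after finitely many iterations. Choose $\delta<\delta_m$ so that densities vary by at most a factor $2$ on arcs of length $\delta$. Subdivide longer curves into arcs with lengths in $[\delta/2,\delta]$.

Let $Z$ be the sum over the family of mass divided by length. By Lemma \ref{cuts}, applying $F^m$ and subdividing gives
\[
Z'\le\frac{2\cdot2m}{8m}Z+\frac2\delta\,(\text{total mass})=\frac Z2+\frac2\delta\,(\text{total mass}).
\]
By the monotonicity of $\vartheta$, the mass of points whose first contact in one of the next $m$ steps is within time $\varepsilon$ of a corner is $O(\varepsilon Z)$. This controls the neighbourhood of $S$.

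By (K1), a step can end near $\partial K$ only if $T'$ is near $0$ or $h$. If $T'$ is within $\varepsilon$ of these values, the first contact was within $O(\varepsilon)$ of a corner. For a double step this holds because $T'$ stays away from $h$ and the ball passes over the trough at height $t(Rv-t)\ge t(Rv-\tau)$. The second bound in \eqref{growth} follows. The constant $C_W$ is uniform over the segments $u=\text{const}$, and integration over them gives the first bound.

It remains to show that the basins of the $\mu_i$ cover almost all of $K$; compare \cite[Section 5]{DLDG}. Suppose that their complement $X$, an invariant set, has positive area. Iterate area restricted to $X$, disintegrated along the segments $u=\text{const}$. We combine the bound on $Z$, the bound on densities and Lebesgue's density theorem. They show that at times $km\to\infty$ a fixed positive mass lies at midpoints of unstable arcs of a fixed length, on which the relative length of $X$ tends to one.

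A Ces\`aro limit of these iterates is invariant by \eqref{growth}. It is dominated by a combination of the $\mu_i$, so it is itself such a combination. Hence the limit points of the midpoints have positive $\mu_i$-measure for some $i$. Among them is a point $z$ which is a density point, in its unstable manifold, of $\mu_i$-generic points with stable manifolds of uniform size. These stable manifolds lie in the basin of $\mu_i$. By absolute continuity they meet the arcs approaching $z$ in sets of length bounded below. This is a contradiction, and Proposition \ref{criterion} is proved. \qed

\section{Origin of chaos at large amplitudes}

We prove Theorem \ref{large}. With $R,h$ fixed, the quantities $a,b,\kappa,v_*$ are proportional to $\gamma$. The inequality $h<(1+R)/2$ is equivalent to $v_*>0$, and $h>R$ is equivalent to $Rv_*<b$. Also
\[
v_+=v_*+O(1),\qquad v_-=(1-R-R^2)v_*+O(1),
\]
and $1-R-R^2>0$. Thus \eqref{basic} and $Rv_->\tau$ hold for large $\gamma$. Put
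\[
K=\{(T,u):\ 0\le T\le h,\ V_-\le a+Ru\le V_+\}.
\]
On this rectangle $Ru\ge Ra-\rho>h$. By Lemma \ref{absorb} it absorbs every motion and satisfies (K1).

\paragraph{Double steps.}
The ratio $\xi=\kappa/v$ is bounded and is at least $\xi_*-o(1)$ as $\gamma\to\infty$, where
\[
\xi_*=\frac\kappa{v_*}=\frac{1-R}{1+R-2h}>1 .
\]
We have $\beta=(1+R)\xi$, and \eqref{double} gives $\alpha=(1+R)\xi/(\xi-R)+o(1)$. Substitution into \eqref{A} yields, uniformly on $K$,
\begin{align*}
(\xi-R)A_{12}&=R(1+R)\,\xi\,(\xi+1-R)+o(1),\\
(\xi-R)(A_{11}-1)&=R(1+R)\xi^2-(1-2R+R^3)\xi+2R+o(1).
\end{align*}
If $R>1/5$, the last quadratic has no real root, because
\[
(1-2R+R^3)^2<0.608^2<0.384<8R^2(1+R).
\]
If $h>(1-R^2)/2$, it is positive for $\xi\ge\xi_*$, because $R(1+R)\xi_*>1-R>1-2R+R^3$. So (K2) holds for all $\gamma$ at or above some $\gamma_0$.

\paragraph{Runs of single steps.}
Let $\gamma$ range over a compact interval in $[\gamma_0,\infty)$. If (K3) fails, compactness gives an infinite run of single steps, with indices $N_0,N_1,\dots$ in \eqref{single}.

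Different rising flanks are separated in time, and $\vartheta$ is continuous in $(z,\gamma)$. So there is $\eta>0$ such that two states within distance $\eta$, both making single steps, have the same index. By \eqref{single}, two orbits with the same indices stay within $C$ times their initial distance. Here $C$ and $\eta$ are uniform in $\gamma$.

Cover $K$ by $M$ sets of diameter less than $\eta/C$, with $M$ independent of $\gamma$. Two of the first $M+1$ states of the run lie in one set, and by induction they have the same future indices. Thus $(N_i)$ eventually agrees with a periodic sequence $(\bar N_i)$ of period $q\le M$. By \eqref{single},
\[
u_i-\sqrt a\,c_i\to0,\qquad c_i=2\Bigl(\sum_{j\ge0}R^{2j}\bar N_{i-1-j}\Bigr)^{1/2}.
\]
Since the phases are bounded, we must have
\begin{equation}\label{res}
(1+R)\sqrt a\,\sum_{i=1}^qc_i=2\sum_{i=1}^q\bar N_i .
\end{equation}
This determines $a$, and hence $\gamma$. Both $q$ and the indices are bounded, so (K3) fails for only finitely many $\gamma$ in the interval.

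The inequalities used above are strict. Condition (K3) is also open in $(R,h,\gamma)$, since a limit of runs of length $L$ is a run of length $L$. Proposition \ref{criterion} now gives the first part of the theorem.

If $h>(1+R)/2$, then $V_++4<b$ for large $\gamma$. By Lemma \ref{absorb} the ball is eventually too slow to catch a falling flank, so all steps are single and $u\ge a$. Products of the matrices $J(u)$ are then bounded and have upper left entry one. The exponent is zero. This is the non-chaotic dynamics of a ball on a staircase \cite{GMT}. \qed

\paragraph{An example.}
Let $R=1/3$, $h=1/2$ and $\gamma\ge20$. Then $a=b=v_*=2\gamma$, $v_->6$ and $v_+\le1.3a$. For $v\le a$, \eqref{double} gives $\alpha\ge4/3$ and $\beta\ge8/3$. For $v\ge a$ it gives $\alpha\ge3/2$ and $\beta\ge2$. In both cases $A_{12}>0$ and $A_{11}\ge29/27$, so we may take $\gamma_0=20$. The solutions of \eqref{res} are algebraic numbers. Hence $(1/3,\,1/2,\,7\pi)$ is globally chaotic.

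\section{Computing the homoclinic orbits}

We prove Theorem \ref{transition}. Put
\[
\bar u=\frac{2n}{1+R}\sqrt{\frac\gamma{\gamma_{cr}}},\qquad
\omega=n\Bigl(\sqrt{\frac\gamma{\gamma_{cr}}}-1\Bigr),\qquad d=u-\bar u .
\]
We first take $n$ large and then $|\omega|\le1/n$ small. Constants in $O(\cdot)$ depend only on $R$ and $\sigma$. Directly from the definitions,
\begin{gather*}
h=\tfrac12(1+R)+O(1/n),\qquad b=n-\sigma+O(\omega),\\
\bar u=\kappa+\sigma+O(\omega),\qquad V=n+Rd+O(\omega).
\end{gather*}
In particular, \eqref{sigma} makes $R\sigma-\tau$ positive and bounded away from zero. Lemma \ref{absorb} applies, so after a transient $d=O(1)$ and steps last $n+O(1)$.

For a single step put $j=N-n=O(1)$. Since $(1-R^2)\bar u^2=4an$, equations \eqref{single} become
\begin{equation}\label{dT}
(u'+\bar u)\,d'=R^2(u+\bar u)\,d+4aj,\qquad T'=T+\omega+\tfrac12(Rd+d')-j .
\end{equation}
If $j=0$, then $d$ keeps its sign and $|d'|\le R|d|$. In general $d'=R^2d+(1-R)j+O((|d|+|j|)/n)$. Therefore
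\begin{equation}\label{Theta}
\Theta:=T+\frac{Rd}{2(1-R)}\quad\text{satisfies}\quad
\Theta'=\Theta+\omega-\frac j2+O\Bigl(\frac{|d|+|j|}n\Bigr).
\end{equation}

Call a step a \emph{visit} if it uses a falling flank; repeated impacts and sticking are allowed. A visit is \emph{slow} if its first relative speed satisfies $v\le\sigma+1/n$.

\begin{lemma}\label{return}
There is $c=c(R,\sigma)>0$ such that the following holds for large $n$. Every visit ends with $d<0$. A slow visit is followed by at least $\lfloor c/|\omega|\rfloor$ single steps, or infinitely many if $\omega=0$, which end at phases in $[c,h-c]$. The first of them has $j=-1$ and the others have $j=0$.
\end{lemma}

\begin{proof}
Let $y$ be the downward velocity of the ball relative to the falling flank at the time of the trough. If the ball has stuck, $y=0$. Otherwise $y=2t-w$, where $w\le Rv$ is the last rebound speed and $t\le\min(w,\tau)$ is the time since that rebound. Thus $-Rv\le y\le\tau$. The height above the trough is $O(1)$, so the visit ends at
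\begin{equation}\label{D}
T_0=O(1/n),\qquad d_0=-D,\qquad D=\sigma-y+O(1/n).
\end{equation}
Hence $D$ is positive and bounded away from zero. For a slow visit $RD\le R(1+R)\sigma+O(1/n)$, which by \eqref{sigma} is less than $1-R$ by a fixed amount.

Apply \eqref{dT} formally, once with $j=-1$ and then with $j=0$. The first step gives
\begin{equation}\label{T1}
T_1=h(1-RD)+O(1/n),\qquad \Theta_1=\frac12-\frac{RD}{2(1-R)}+O(1/n).
\end{equation}
All $d_i$ are negative, and from $i=1$ on they decay geometrically. By \eqref{dT} and \eqref{Theta},
\[
\Theta_1-O(1/n)\le T_i-(i-1)\omega\le T_1 .
\]
Both bounds lie in $[2c,h-2c]$ for a suitable $c>0$. So $T_i\in[c,h-c]$ as long as $i|\omega|\le c$.

We must check that these flights meet the table no earlier. Each lands with speed $b+O(1)$. Throughout the preceding falling flank it is therefore at height $\kappa T_i+O(1)>0$ above the table. It clears both the first and the last peak, and by concavity all peaks between them. So the formal steps are the actual ones.
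\end{proof}

\paragraph{The trapping region.}
Now fix $n$. At $\omega=0$ the state $(T,\bar u)$ has $V=n$, and its parabola meets the table at time $T+n$. For $T=0$ it reaches the trough with speed $\sigma>\tau$ relative to the falling flank, so it has cleared the preceding peak. The parabolas with $T>0$ pass higher over that flank. Thus all states $(T,\bar u)$, $0\le T\le h$, are fixed under the single step. Such segments of fixed points were noted in \cite{OR09,LM}. At both ends the ball hits a corner with $v=\sigma$.

By transversality there is $\delta\in(0,1)$ with the following property for all small $\omega$. A step from the strip $\Sigma=\{|d|\le\delta\}$ is either single with $j=0$, or meets a falling flank near a corner with $|v-\sigma|\le1/n$. In the latter case $\tau<Rv<b$, so the step is double and is a slow visit. For it,
\begin{equation}\label{ab}
\alpha=1+R+O(1/n),\qquad \beta=2n/\sigma+O(1).
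\end{equation}
Both $A_{11}$ and $A_{12}$ equal $R\beta+O(1)$, so \eqref{cone} holds.

Let $X_0$ be the compact set of end states of these double steps, and let $X_i=F^i(X_0)$. By Lemma \ref{return} there is $i_0$, independent of small $\omega$, with $X_{i_0}\subset\{|d|<\delta\}$. The steps leading there are single and land away from the corners. Put $K_{i_0}=\Sigma$. For $i=i_0-1,\dots,0$ choose a small neighbourhood $K_i$ of $X_i$, made of finitely many closed rectangles, which is mapped by such steps into the relative interior of $K_{i+1}$. Then $K=\bigcup_iK_i$ satisfies (K1) and (K2).

Along single steps in $\Sigma$ the quantity $T_i-i\omega$ is uniformly bounded. Hence (K3) holds if $\omega\ne0$.

\paragraph{Every motion reaches $\Sigma$.}
Suppose that some motion has $|d|>\delta$ at all late steps. By Lemma \ref{return}, none of its late visits is slow.

If $d<-\delta$, then $V<n$, so the first contact precedes the time $T+n$. A single step therefore has $j\le0$. A contact with a falling flank would occur by time $n$, after a flight of duration $\Delta\le n-T$. The drop in height is at most $aT$, and $\Delta=n+O(1)>a$, so the landing speed would satisfy
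\[
U\le\Delta+aT/\Delta\le\Delta+T\le n .
\]
This would be a slow visit. So once $d<-\delta$, all later steps are single, with $j\le0$ and, by \eqref{dT}, $d<0$.

The alternative is that $d>\delta$ at all late steps. Then there are no visits, since a visit ends with $d<0$. Each parabola lies above the one with the same $T$ and $d=0$, so $j\ge0$.

In both cases all late steps are single and $j$ does not change sign. Since $|d|>\delta$, runs with $j=0$ have length at most some $L_1$ independent of $\omega$. By \eqref{Theta}, such a run changes $\Theta$ by at most $L_1|\omega|+O(1/n)$. Every other step changes $\Theta$ by $-j/2+O(1/n)$. Thus $\Theta$ is unbounded, which is impossible.

Proposition \ref{criterion} now gives global chaos for small $\omega\neq0$. All estimates are locally uniform in $(R,\sigma)$, and for fixed $n$ the map $(R,\sigma)\mapsto(R,h)$ is open. This proves (ii).

\paragraph{The homoclinic orbits.}
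At $\omega=0$ an orbit starting in $\Sigma$ makes at most one double step, by Lemma \ref{return}. Eventually it has $j=0$ at every step, so it converges to a fixed point. In particular, the double steps from $(h,\bar u)$ and $(0,\bar u)$ lead to interior fixed points $(T_+,\bar u)$ and $(T_-,\bar u)$, respectively. This proves (i).

The distances back to the respective ends are $\ell_+=h-T_+$ and $\ell_-=T_-$. The two orbits have $y=2\tau-R\sigma$ and $y=-R\sigma$, so \eqref{D} and \eqref{T1} give
\[
\ell_+=\frac{R(1+R)\sigma}{2(1-R)}+O(1/n),\qquad \ell_-=\frac12-\ell_++O(1/n).
\]
Along either orbit let $u_i$ be the approach speed at the end of the $i$-th single step. The first component of the image of $(p,f)=(1,0)$ tends in absolute value to
\[
\Lambda_\pm=A_{11}+A_{21}\sum_{i\ge1}\frac{(1+R)\kappa R^{2i-2}}{u_i}
=\frac{2Rn}{(1-R)\sigma}+O(1),
\]
where we used \eqref{ab}. In particular $\Lambda_\pm>1$.

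\paragraph{The Lyapunov exponent.}
Let $\omega\to\pm0$ with $n$ fixed, and cut an orbit into loops at its double steps. By Lemma \ref{return}, after the first $\lfloor c/|\omega|\rfloor$ single steps of a loop we have $T\in[c,h-c]$ and $d=o(\omega)$. From then on the phase moves in the direction of $\omega$. So every loop after the first starts within $o(1)$ of $(h,\bar u)$ if $\omega>0$, and of $(0,\bar u)$ if $\omega<0$.

Any fixed number of its initial steps converge to those of the homoclinic orbit, and $d_i$ decays geometrically. By \eqref{dT}, the loop has $(\ell_\pm+o(1))/|\omega|$ steps. A vector in $Q$ starts the loop with $f/p=o(1)$, because each preceding single step multiplied $f$ by $R^2$ and did not decrease $|p|$. The loop therefore multiplies $|p|$ by $\Lambda_\pm+o(1)$. These estimates are uniform over loops and orbits. Since $\omega\sim n(\gamma-\gamma_{cr})/(2\gamma_{cr})$, statement (iii) holds with
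\begin{equation}\label{Cpm}
C_\pm=\frac{n\log\Lambda_\pm}{2\gamma_{cr}\,\ell_\pm}.
\end{equation}
This completes the proof of Theorem \ref{transition}. \qed

\section{Summary and discussion}

For every $0<R<1$ the bouncing ball with piecewise constant table velocity has an open set of parameters at which all motions are eventually chaotic. Impacts on rising flanks alone are neutral, and a detuned amplitude forces the ball onto a falling flank. The resulting pair of impacts stretches phase space. Stretching is exponential, while the number of local cuts made by corners grows only linearly.

Theorem \ref{transition} proves a transition to chaos through a homoclinic corner event, the mechanism proposed in \cite{OR10}, and gives its threshold and scaling law. Our homoclinic orbits return to a neutral segment of fixed points, whereas the orbit computed in \cite{OR10} returns to an isolated stable cycle. The proof uses this difference, since drift along the segment does not undo the stretching. The particular parameters $R=0.85$, $h=0.2623$, $\gamma\approx0.0906$ of \cite{OR10} are not covered by our theorems.

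Theorem \ref{large} shows that chaos is also the rule at large amplitudes in a substantial part of the $(R,h)$ plane. The boundary $h=(1+R)/2$ of that part is sharp. We have not shown that its other boundaries are sharp, or that the SRB measure is unique.

\end{document}
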